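\documentclass[12pt]{amsart}
\usepackage[left=1in,right=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\row}{\mathbf{r}}
\newcommand{\col}{\mathbf{c}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ass}[thm]{Assumption}

\title[A short proof of the sparse elliptic law]{A short proof of the elliptic law for sparse random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

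\begin{document}

\begin{abstract}
Carpenter and O'Rourke proved that the eigenvalues of a normalized sparse elliptic random matrix, perturbed by a deterministic matrix of low rank, become uniformly distributed on a rotated ellipse. They assume that the sparsity parameter satisfies $np_n\geq n^{q_n}$ with $q_n\log\log n\to\infty$. We give a short, self-contained proof which needs only $np_n\geq\log^{16}n$. Every estimate on small singular values is derived from one elementary anticoncentration inequality. The proof dispenses with truncation, comparison to a Gaussian ensemble, Talagrand's inequality, and the iterated decomposition of the sphere into compressible and incompressible vectors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A$ be an $n\times n$ complex matrix whose eigenvalues, repeated according to multiplicity, are $\lambda_1,\ldots,\lambda_n$. Its empirical spectral measure (ESM) is
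\[
\mu_A=\frac1n\sum_{j=1}^n\delta_{\lambda_j}.
\]
The model result for non-Hermitian matrices is the \textit{circular law}: if the entries of $A$ are independent copies of a centered variable of unit variance, then $\mu_{n^{-1/2}A}$ tends to the uniform measure on the unit disk. It goes back to Girko \cite{girko} and was proved in this generality by Tao and Vu \cite{TV}; the survey \cite{BC} describes its history. This paper concerns matrices that depart from this model in two ways at once. Their mirrored entries are dependent, and most of their entries may vanish.

\subsection{Background and setup}

\subsubsection{Elliptic random matrices}
When the entries in positions $(j,k)$ and $(k,j)$ have correlation $r\in(-1,1)$, the disk is deformed into
\begin{equation}\label{eq:ellipse}
E_r=\Big\{x+\ii y:\frac{x^2}{(1+r)^2}+\frac{y^2}{(1-r)^2}\leq1\Big\}.
\end{equation}
This is Girko's \textit{elliptic law} \cite{girkoelliptic}. Naumov \cite{naumov} proved it for real entries with four moments, and Nguyen and O'Rourke \cite{NO} proved it with two moments for real entries and for certain complex ones. Han and Song \cite{HS} recently obtained an elliptic law for very sparse deterministic variance profiles by comparing the determinant with its second moment. Their theorem assumes bounded densities and a mixed fourth moment, neither of which is available below.

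\subsubsection{Sparse random matrices}
Suppose instead that each entry of an i.i.d.\ matrix is kept with probability $p_n$ and is otherwise set to zero. The circular law survives when $np_n$ grows like a power of $n$ \cite{TVcirc,GT,wood}. Basak and Rudelson \cite{BR} reached polylogarithmic growth for subgaussian entries. Rudelson and Tikhomirov \cite{RT} reached the optimal condition $np_n\to\infty$ for real entries, and Sah, Sahasrabudhe, and Sawhney \cite{SSS} gave a simpler proof that covers complex entries.

Carpenter and O'Rourke \cite{CO} combined sparsity with elliptic dependence. The model and the limiting law below are theirs, and their proof is the only earlier one that we know of.

\subsection{Definitions and setup}

\begin{defn}[Sparse elliptic random matrix model]\label{def:model}
Fix complex random variables $\xi_1,\xi_2$ of mean zero and variance one with
\[
|\E\xi_1\overline{\xi_2}|<1,\qquad \E\xi_1\xi_2=\rho_1e^{\ii\theta},\qquad \rho_1\in[0,1),\quad\theta\in[0,2\pi).
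\]
For each $n$, let $\delta_1^{(n)},\delta_2^{(n)}$ be Bernoulli variables of mean $p_n\in(0,1]$, where
\[
p_n\to p,\qquad np_n\to\infty,\qquad \tau_n:=p_n^{-1}\cov(\delta_1^{(n)},\delta_2^{(n)})\to\tau .
\]
The \textbf{sparse elliptic random matrix} $X_n$ is the $n\times n$ matrix with entries $X_{jk}=\delta_{jk}^{(n)}x_{jk}$, built from the following jointly independent random elements:
\begin{itemize}
\item[(i)] for $j<k$, copies $(x_{jk},x_{kj})$ of $(\xi_1,\xi_2)$ and copies $(\delta_{jk}^{(n)},\delta_{kj}^{(n)})$ of $(\delta_1^{(n)},\delta_2^{(n)})$;
\item[(ii)] for each $j$, a copy $x_{jj}$ of a fixed centered complex variable of finite variance, and a Bernoulli variable $\delta_{jj}^{(n)}$ of mean $p_n$.
\end{itemize}
\end{defn}

\begin{ass}[Growth rate of $np_n$]\label{ass:growth}
For all large $n$, we have $np_n\geq\log^{16}n$.
\end{ass}

\subsection{Main results}

\begin{thm}\label{thm:main}
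Let $X_n$ be as in Definition \ref{def:model}, and suppose that Assumption \ref{ass:growth} holds. Let $F_n$ be deterministic $n\times n$ complex matrices with
\begin{equation}\label{eq:F}
\rank(F_n)=o(n)\qquad\text{and}\qquad\sup_n\frac{\norm{F_n}_{HS}^2}{n^2p_n}<\infty .
\end{equation}
Then the ESM of $M_n=(np_n)^{-1/2}(X_n+F_n)$ converges weakly in probability to the uniform probability measure $\mu$ on $\mathcal E=e^{\ii\theta/2}E_{\rho_1(\tau+p)}$.
\end{thm}

The parameters enter the proof only through the complex number
\begin{equation}\label{eq:rho}
\rho:=\lim_{n\to\infty}p_n^{-1}\E X_{12}X_{21}=\rho_1(\tau+p)e^{\ii\theta}.
\end{equation}
Since $\tau_n+p_n=p_n^{-1}\E\delta_1^{(n)}\delta_2^{(n)}\in[0,1]$, we have $|\rho|=\rho_1(\tau+p)<1$. The ellipse $\mathcal E$ has area $\pi(1-|\rho|^2)$, and the substitution $w=e^{\ii\theta/2}(x+\ii y)$ shows that
\begin{equation}\label{eq:param}
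\mathcal E=\{w+\rho\overline w:|w|\leq1\}.
\end{equation}

\subsection{Corollaries and conjectures}

The main theorem of \cite{CO} is a special case.

\begin{cor}[Carpenter--O'Rourke]
Theorem \ref{thm:main} holds with Assumption \ref{ass:growth} replaced by the hypothesis that $np_n\geq n^{q_n}$ and $q_n\log\log n\to\infty$.
\end{cor}
\begin{proof}
This hypothesis gives $\log(np_n)\geq\log n/\log\log n\geq16\log\log n$ for large $n$.
\end{proof}

It is conjectured in \cite{CO} that $np_n\to\infty$ suffices. We do not settle this conjecture, and we have not tried to optimize the exponent $16$.

\section{Preliminaries and outline of proof}

\subsection{Definitions and notation}

Throughout, $n$ is large, $\ii=\sqrt{-1}$, and
\[
d=np_n,\qquad Y=M_n-zI_n\quad(z\in\C).
\]
Singular values are listed as $\sigma_1\geq\sigma_2\geq\cdots$. We write $\norm{\cdot}$ for the Euclidean and operator norms, $\norm{\cdot}_{HS}$ for the Hilbert--Schmidt norm, $\norm{\cdot}_1$ for the trace norm, and $\norm{\cdot}_\infty$ for the largest modulus of an entry. The Wirtinger derivatives in $z$ are $\partial$ and $\overline\partial$, and $\mathrm d^2z$ is Lebesgue measure. The positive constants $c,C$, and those implied by $O(\cdot)$, may change from line to line. They do not depend on $n$, and outside Section \ref{sec:lsv} they do not depend on $z$. By \eqref{eq:F},
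\begin{equation}\label{eq:HS}
\E\norm{M_n}_{HS}^2=O(n).
\end{equation}

Weak convergence in probability means that $\int f\,\mathrm d\mu_{M_n}\to\int f\,\mathrm d\mu$ in probability for each bounded continuous $f$. A \textit{mirrored pair} is a random vector distributed as $(X_{12},X_{21})$ or as $(X_{21},X_{12})$.

\subsection{Preliminary techniques}

For $\eta\geq0$, put
\[
L_n(z,\eta)=\frac1n\log\det(YY^*+\eta^2).
\]
Then $L_n(z,0)=\int\log|z-\lambda|^2\,\mathrm d\mu_{M_n}(\lambda)$. Since $\partial\overline\partial\log|z|^2=\pi\delta_0$, we obtain Girko's formula
\begin{equation}\label{eq:girko}
\int f\,\mathrm d\mu_{M_n}=\frac1\pi\int\partial\overline\partial f(z)\,L_n(z,0)\,\mathrm d^2z,\qquad f\in C_c^\infty(\C).
\end{equation}

Our only tool for small singular values is the next lemma, which is proved in Appendix \ref{app:anti}. It is a form of the Kolmogorov--Rogozin inequality, and the proof follows Esseen's Fourier method \cite{esseen}.

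\begin{lem}[Anticoncentration]\label{lem:anti}
Let $(\zeta_j,\zeta_j')$ be finitely many independent mirrored pairs, and let $w,a_j,b_j\in\C^k$ be deterministic. Set
\[
S=w+\sum_j(\zeta_ja_j+\zeta_j'b_j),\qquad V=p_n\sum_j\min(\norm{a_j}^2,1).
\]
Then, with constants that depend only on the law of $(\xi_1,\xi_2)$,
\[
\textup{(a)}\ \ \E e^{-\norm S^2}\leq\frac1{\sqrt{1+cV}},\qquad
\textup{(b)}\ \ \E\frac1{1+\norm S^2}\leq\frac C{\sqrt V},\qquad
\textup{(c)}\ \ \P(\norm S\leq2)\leq\frac C{\sqrt V}.
\]
\end{lem}

We also use three textbook facts. Passing to a submatrix does not increase $\sigma_k$. Schur's inequality states that $\sum_j|\lambda_j(A)|^2\leq\norm A_{HS}^2$. Finally, by the Efron--Stein inequality \cite{steele}, a function of $n$ independent random elements has variance at most $nb^2$ if changing any one element changes its value by at most $b$.

\subsection{Outline of proof}

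As in \cite{CO}, the framework is Hermitization. Section \ref{sec:limit} evaluates the right side of \eqref{eq:girko} with $0$ replaced by a slowly vanishing $\eta_n$. Section \ref{sec:ui} removes $\eta_n$, using a bound on the least singular value from Section \ref{sec:lsv}. The argument is shorter than that of \cite{CO} for three reasons.

\textit{The least singular value.} In \cite{CO} the sphere is cut into compressible layers with recursively defined parameters, following \cite{GT}, and the remaining vectors are handled by adapting a long argument from \cite{campbell}. We look only at the entries of the inverse matrix. One union bound shows that each row and column of the inverse has many entries within a factor $e^{O(\log^2n)}$ of its largest entry. This property is used twice. For a principal submatrix, it gives anticoncentration of the Schur complement, and so bounds most columns of the full inverse. For the full matrix, it extends that bound to every column.

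\textit{The intermediate singular values.} In \cite{CO} each of these is bounded separately, through Talagrand's inequality and a union bound. We only estimate the expected proportion of small singular values, which follows directly from Lemma \ref{lem:anti}(b).

\textit{The limit.} In \cite{CO} the entries are truncated and exchanged for Gaussians, the Gaussian model is analyzed, and the limit is identified through earlier work on dense matrices. We derive the self-consistent equation for $M_n$ itself, and solve it only in the limit $\eta\to0$, where the solution is explicit.

Several devices are borrowed, although all are proved here. The block resolvent is presented in \cite{BC}, its limiting equation appears in \cite{NO,CO}, and expanding a resolvent in one entry at a time is the method of \cite{KKP}. Integrating in $z$ by means of an $L^2$ bound, and controlling intermediate singular values by distances, are ideas from \cite{TV}. Lemma \ref{lem:regular} is a discretization argument related to those of \cite{TVcirc,GT} and to the steep vectors of \cite{LLTTY}. Counting bad columns is a variant of the invertibility-via-distance argument of \cite{RV}. The decoupling in Lemma \ref{lem:bilinear} comes from work on symmetric matrices \cite{CTV,vershynin}, and decoupling is applied to elliptic matrices in \cite{naumov,campbell}.

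\section{Convergence of the regularized spectral measures}\label{sec:limit}

This section uses $d\to\infty$, but not Assumption \ref{ass:growth}.

\begin{prop}\label{prop:limit}
There is a deterministic positive sequence $\eta_n\to0$ such that, for every $f\in C_c^\infty(\C)$,
\[
\frac1\pi\int\partial\overline\partial f(z)\,L_n(z,\eta_n)\,\mathrm d^2z\to\int f\,\mathrm d\mu\qquad\text{in probability.}
\]
\end{prop}

For an $n\times n$ matrix $A$, let $\mathcal H(A)$ be the Hermitian matrix made of the $2\times2$ blocks
\[
\mathcal H(A)_{jk}=\begin{pmatrix}0&A_{jk}\\\overline{A_{kj}}&0\end{pmatrix},\qquad1\leq j,k\leq n.
\]
For $0<\eta\leq1$, let $G=(\mathcal H(Y)-\ii\eta)^{-1}$, with $2\times2$ blocks $G_{jk}$. Then $\norm G\leq1/\eta$. After a reordering of the coordinates, $G$ becomes
\[
\begin{pmatrix}-\ii\eta&Y\\Y^*&-\ii\eta\end{pmatrix}^{-1}
=\begin{pmatrix}\ii\eta(YY^*+\eta^2)^{-1}&(YY^*+\eta^2)^{-1}Y\\Y^*(YY^*+\eta^2)^{-1}&\ii\eta(Y^*Y+\eta^2)^{-1}\end{pmatrix}.
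\]
Since $\partial L_n=-\frac1n\tr Y^*(YY^*+\eta^2)^{-1}$, it follows that
\begin{equation}\label{eq:Gamma}
\Gamma:=\frac1n\sum_{j=1}^nG_{jj}=\begin{pmatrix}\ii u_n&-\overline{g_n}\\-g_n&\ii u_n\end{pmatrix},
\qquad\text{where }u_n>0\text{ and }g_n=\partial L_n(z,\eta).
\end{equation}
Note that for any block matrix $T$, each entry of $\sum_jT_{jj}$ has the form $\tr(TU)$ with $\norm U=1$. Its modulus is therefore at most $\norm T_1$.

\subsection{Step 1: Concentration}

\begin{lem}\label{lem:conc}
We have $\E\norm{\Gamma-\E\Gamma}^2\leq C/(n\eta^2)$.
\end{lem}
\begin{proof}
The $n$ families $\{X_{jk},X_{kj}:k\leq j\}$, $1\leq j\leq n$, are independent. Changing one of them affects one row and one column of $Y$. By the resolvent identity, $G$ then changes by a matrix of rank at most $4$ and norm at most $2/\eta$. Each entry of $\Gamma$ thus changes by at most $8/(n\eta)$, and the Efron--Stein inequality applies.
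\end{proof}

\subsection{Step 2: The self-consistent equation}

Define
\[
q=\begin{pmatrix}\ii\eta&z\\\overline z&\ii\eta\end{pmatrix},\qquad
\Sigma\begin{pmatrix}t_{11}&t_{12}\\t_{21}&t_{22}\end{pmatrix}=\begin{pmatrix}t_{22}&\rho\,t_{21}\\\overline\rho\,t_{12}&t_{11}\end{pmatrix}.
\]

\begin{lem}\label{lem:equation}
There is a sequence $\eps_n\to0$ such that, for all $z\in\C$ and $0<\eta\leq1$,
\[
\norm{I_2+(q+\Sigma(\E\Gamma))\,\E\Gamma}\leq\eps_n\eta^{-3}.
\]
\end{lem}
\begin{proof}
Every $o(\cdot)$ in this proof is uniform in $z$, $\eta$, and the indices. Write $M_n=A+D$, where $A$ is $d^{-1/2}X_n$ with its diagonal set to zero, and let $H=\mathcal H(A)$. By \eqref{eq:F},
\[
\E\norm D_1\leq\sqrt d\,\E|x_{11}|+\sqrt{\rank(F_n)/d}\;\norm{F_n}_{HS}=o(n).
\]
Averaging the diagonal blocks of $(\mathcal H(Y)-\ii\eta)G=I_{2n}$ therefore gives
\begin{equation}\label{eq:average}
I_2+q\,\E\Gamma=\frac1n\sum_{j\neq k}\E[H_{jk}G_{kj}]+o(1)\eta^{-1}.
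\end{equation}

Fix $j\neq k$ and put $h=\norm{H_{jk}}=\max(|A_{jk}|,|A_{kj}|)$. Then $\E H_{jk}=0$ and $\E h^2\leq2/n$. Dominated convergence gives
\[
n\,\E[h^2\min(h,1)]\leq\sum_{l=1}^2\E\big[|\xi_l|^2\min(|\xi_l|/\sqrt d,1)\big]=o(1).
\]
Multiplying out and using \eqref{eq:rho}, we also have, for deterministic $2\times2$ matrices $T$,
\begin{equation}\label{eq:cov}
n\,\E[H_{jk}TH_{kj}]=\Sigma(T)+o(1)\norm T.
\end{equation}

Let $G'$ be the value of $G$ when $X_{jk}$ and $X_{kj}$ are set to zero. It is independent of $(H_{jk},H_{kj})$. The resolvent identity gives $\norm{G-G'}\leq2\eta^{-2}\min(h,1)$ and
\[
G_{kj}=G'_{kj}-G'_{kk}H_{kj}G_{jj}-G'_{kj}H_{jk}G_{kj}.
\]
Multiply on the left by $H_{jk}$, replace $G$ by $G'$ on the right side, and take expectations:
\[
\E[H_{jk}G_{kj}]=-\E[H_{jk}G'_{kk}H_{kj}G'_{jj}]-\E[H_{jk}G'_{kj}H_{jk}G'_{kj}]+o(n^{-1})\eta^{-3}.
\]
The first expectation on the right is evaluated by \eqref{eq:cov}, and the second has norm at most $\frac2n\E\norm{G'_{kj}}^2$. We may then change $G'$ back to $G$ at a cost of $O(n^{-1}\eta^{-3}\E h)$. This leaves
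\[
\E[H_{jk}G_{kj}]=-\frac1n\E[\Sigma(G_{kk})G_{jj}]+O\Big(\frac1n\E\norm{G_{kj}}^2\Big)+o(n^{-1})\eta^{-3}.
\]
Insert this in \eqref{eq:average}. We have $\sum_{j,k}\norm{G_{kj}}^2\leq\norm G_{HS}^2\leq2n/\eta^2$, and restoring the terms with $j=k$ in the main sum costs $O(1/(n\eta^2))$. Hence
\[
I_2+q\,\E\Gamma=-\E[\Sigma(\Gamma)\Gamma]+o(1)\eta^{-3}.
\]
By Lemma \ref{lem:conc}, the expectation on the right is $\Sigma(\E\Gamma)\E\Gamma+O(1/(n\eta^2))$.
\end{proof}

\subsection{Step 3: Solving the equation}

We may assume that $1/n\leq\eps_n<1$. Set $\eta_n=\eps_n^{1/6}$.

\begin{lem}\label{lem:solve}
The functions $z\mapsto\E g_n(z,\eta_n)$ are bounded by $2$. They converge pointwise to a Lipschitz function $g_*$ with $\overline\partial g_*=(1-|\rho|^2)^{-1}\mathbf 1_{\mathcal E}$ almost everywhere.
\end{lem}
\begin{proof}
Take $\eta=\eta_n$ and abbreviate
\[
u=\E u_n,\qquad g=\E g_n,\qquad v=u+\eta,\qquad w=z-\rho g,\qquad s=v^2+|w|^2.
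\]
By \eqref{eq:Gamma}, $q+\Sigma(\E\Gamma)=\left(\begin{smallmatrix}\ii v&w\\\overline w&\ii v\end{smallmatrix}\right)$. The inverse of this matrix is $-\frac1s\left(\begin{smallmatrix}\ii v&-w\\-\overline w&\ii v\end{smallmatrix}\right)$ and has norm $s^{-1/2}\leq1/\eta$. Multiplying the estimate of Lemma \ref{lem:equation} by the inverse gives
\[
|u-v/s|\leq\eta^2,\qquad|g-\overline w/s|\leq\eta^2.
\]
In particular $v/s\leq u+\eta^2<v$, so $s>1$. Since $v,|w|\leq\sqrt s$, it follows that $u,|g|\leq2$.

Fix $z$ and pass to any subsequence along which $u$ and $g$ converge. The limits, denoted by the same letters, satisfy
\[
s=u^2+|w|^2\geq1,\qquad u=u/s,\qquad g=\overline w/s,\qquad z=w+\rho g.
\]
Either $s=1$ or $u=0$, and in both cases $s=\max(1,|w|^2)$. Thus $g=\psi(w)$ and $z=\Phi(w)$, where
\[
\psi(w)=\begin{cases}\overline w,&|w|\leq1,\\1/w,&|w|\geq1,\end{cases}\qquad\Phi(w)=w+\rho\,\psi(w).
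\]
The function $\psi$ is $1$-Lipschitz and $|\rho|<1$. By the contraction principle, $\Phi$ is a bijection of $\C$ with Lipschitz inverse. Every subsequential limit of $g$ therefore equals $g_*(z)$, where $g_*=\psi\circ\Phi^{-1}$.

By \eqref{eq:param}, $\Phi$ maps the closed unit disk onto $\mathcal E$. On $\mathcal E$, solving $z=w+\rho\overline w$ gives $g_*(z)=(\overline z-\overline\rho z)/(1-|\rho|^2)$. Outside the disk both $\psi$ and $\Phi$ are holomorphic, so $g_*$ is holomorphic outside $\mathcal E$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:limit}}

\begin{proof}
Integration by parts turns the expression in the proposition into
\[
-\frac1\pi\int\overline\partial f(z)\,g_n(z,\eta_n)\,\mathrm d^2z.
\]
Since $\eta_n\geq n^{-1/6}$, Lemma \ref{lem:conc} allows us to replace $g_n$ by $\E g_n$, with an error of expected modulus $O(n^{-1/3})$. By Lemma \ref{lem:solve} and dominated convergence, the result tends to
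\[
-\frac1\pi\int(\overline\partial f)\,g_*\,\mathrm d^2z=\frac1\pi\int f\,\overline\partial g_*\,\mathrm d^2z=\int f\,\mathrm d\mu.\qedhere
\]
\end{proof}

\section{Uniform integrability of the logarithm}\label{sec:ui}

We now show that the regularization has a negligible effect.

\begin{prop}\label{prop:ui}
Under the hypotheses of Theorem \ref{thm:main}, for every compact $\Omega\subset\C$,
\[
\E\int_\Omega|L_n(z,\eta_n)-L_n(z,0)|\,\mathrm d^2z\to0.
\]
\end{prop}

The proof relies on Propositions \ref{prop:lsv} and \ref{prop:intermediate} below. The latter concerns
\[
N(t)=\frac1n\sum_{j=1}^n\frac{t^2}{t^2+\sigma_j(Y)^2},\qquad t>0,
\]
a smoothed version of the proportion of singular values of $Y$ that are smaller than $t$.

\begin{proof}[Proof of Proposition \ref{prop:ui}]
Differentiating in $\eta$ shows that
\[
R_n(z):=L_n(z,\eta_n)-L_n(z,0)=2\int_0^{\eta_n}N(t)\,\frac{\mathrm dt}t\geq0.
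\]
Fix $z$ for which Proposition \ref{prop:lsv} holds, and let $t_n=n^{-1}e^{-20\log^2n}$. With probability $1-o(1)$ we have $\sigma_n(Y)\geq nt_n$. In that case $N(t)\leq t^2/(nt_n)^2$, so the range $t\leq t_n$ contributes at most $n^{-2}$ to $R_n(z)$. By Proposition \ref{prop:intermediate}, the remaining range contributes in expectation at most
\[
C\int_{t_n}^{\eta_n}(t^{2/3}+d^{-1/3})\,\frac{\mathrm dt}t\leq C\big(\eta_n^{2/3}+d^{-1/3}\log^2n\big)=o(1).
\]
Thus $R_n(z)\to0$ in probability for almost every $z$. It follows that $R_n\to0$ in measure for the product of $\P$ with Lebesgue measure on $\Omega$.

Convergence in $L^1$ follows once $R_n$ is bounded in $L^2$ of this finite measure. By concavity of the logarithm,
\[
0\leq R_n(z)\leq\log\Big(1+\frac1n\norm Y_{HS}^2\Big)+2\int\big|\log|z-\lambda|\big|\,\mathrm d\mu_{M_n}(\lambda).
\]
Now $\log^2(1+x)\leq x$ for $x\geq0$, and $\int_\Omega\log^2|z-\lambda|\,\mathrm d^2z\leq C_\Omega(1+|\lambda|^2)$. The inequalities of Jensen and Schur give
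\[
\int_\Omega R_n(z)^2\,\mathrm d^2z\leq C_\Omega\Big(1+\frac1n\norm{M_n}_{HS}^2\Big),
\]
and the right side has bounded expectation by \eqref{eq:HS}.
\end{proof}

\subsection{A bound on the least singular value}

The following is proved in Section \ref{sec:lsv}.

\begin{prop}[Least singular value]\label{prop:lsv}
Under the hypotheses of Theorem \ref{thm:main}, for almost every $z\in\C$,
\[
\P\big(\sigma_n(Y)<e^{-20\log^2n}\big)=o(1).
\]
\end{prop}

\subsection{A bound on the intermediate singular values}

\begin{prop}\label{prop:intermediate}
For all $z\in\C$ and $t>0$, we have $\E N(t)\leq C(t+d^{-1/2})^{2/3}$.
\end{prop}
\begin{proof}
Let $P=t^2(Y^*Y+t^2)^{-1}$, so that $N=N(t)=\frac1n\tr P$. Fix $j$. Let $B$ be $Y$ without its $j$-th row and column, and let $\col$ be the $j$-th column of $Y$ without its $j$-th entry. Put
\[
Q=t^2(BB^*+t^2)^{-1},\qquad N'=\frac1n\tr Q.
\]
Since $\sigma_k(B)\leq\sigma_k(Y)$ for $k<n$, we have $N\leq N'+1/n$.

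A positive definite matrix $T$ satisfies $1/(T^{-1})_{jj}=\min\{x^*Tx:x_j=1\}$. Apply this to $T=Y^*Y+t^2$ and discard the $j$-th coordinate of $Yx$:
\[
\frac{t^2}{P_{jj}}=\min_{x_j=1}\big(\norm{Yx}^2+t^2\norm x^2\big)
\geq t^2+\min_{y\in\C^{n-1}}\big(\norm{\col+By}^2+t^2\norm y^2\big)=t^2+\col^*Q\col.
\]
The last equality reduces to the scalar case by the singular value decomposition of $B$. Hence $P_{jj}\leq(1+\norm S^2)^{-1}$, where $S=t^{-1}Q^{1/2}\col$.

Condition on $B$, which is independent of $\col$. Then $S$ has the form in Lemma \ref{lem:anti}, with $\zeta_k=X_{kj}$, $b_k=0$, and $a_k=(t\sqrt d)^{-1}Q^{1/2}e_k$, where the $e_k$, $k\neq j$, are the coordinate vectors. As $Q_{kk}\leq1$,
\[
V=p_n\sum_{k\neq j}\min\Big(\frac{Q_{kk}}{t^2d},1\Big)\geq\frac{p_n\tr Q}{1+t^2d}=\frac{N'}{t^2+d^{-1}}.
\]
Lemma \ref{lem:anti}(b) now gives $\E[P_{jj}\sqrt{N'}]\leq C(t+d^{-1/2})$. The same bound holds for $\E[P_{jj}\sqrt N]$, because $P_{jj}\leq1$ and $\sqrt N\leq\sqrt{N'}+d^{-1/2}$. Averaging over $j$ yields
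\[
\E N^{3/2}\leq C(t+d^{-1/2}),
\]
and Jensen's inequality finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
By \eqref{eq:girko} and Propositions \ref{prop:limit} and \ref{prop:ui}, we have $\int f\,\mathrm d\mu_{M_n}\to\int f\,\mathrm d\mu$ in probability for $f\in C_c^\infty(\C)$. Uniform approximation extends this to continuous $f$ of compact support. For bounded continuous $f$, choose a continuous $\chi:\C\to[0,1]$ of compact support that equals $1$ on $\mathcal E$. The convergence holds for $f\chi$, and $\int(1-\chi)\,\mathrm d\mu_{M_n}\to0$ in probability, so it holds for $f$.
\end{proof}

\section{Proof of Proposition \ref{prop:lsv}}\label{sec:lsv}

\subsection{The setup}

We work with the unnormalized matrix
\[
Z=\sqrt d\,Y=X_n+F_n-z\sqrt d\,I_n.
\]
For each $n$ and each realization of $X_n$, only finitely many $z$ make $Z$ or one of its principal submatrices singular. By Fubini's theorem, for almost every $z$ all these matrices are almost surely invertible for all $n$. Fix such a $z$, and set
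\[
m=2\Big\lfloor\frac n{2\log^3n}\Big\rfloor,\qquad\ell_*=\lceil\log_2n\rceil,\qquad\kappa=n^{-4\ell_*}.
\]

\begin{defn}
A vector $x$ is \textbf{flat} if at least $m$ of its coordinates have modulus at least $\kappa\norm x_\infty$. An invertible matrix $B$ is \textbf{regular} if $\norm B_\infty\leq n^2$ and every row and column of $B^{-1}$ is flat.
\end{defn}

\begin{lem}[Flatness of the inverse]\label{lem:regular}
Let $B$ be either $Z$ or a given principal submatrix of $Z$ of order $n-1$. Then $B$ is regular with probability $1-O(n^{-2})$.
\end{lem}

\begin{lem}[Anticoncentration of bilinear forms]\label{lem:bilinear}
Let $W$ be a deterministic square matrix with at least $m$ rows that each contain at least $m$ entries of modulus at least $1$. Let $\row,\col$ be random vectors such that the pairs $(\row_i,\col_i)$ are independent, each being a mirrored pair plus a constant vector. Then, for every $w\in\C$,
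\[
\P(|\row^TW\col-w|\leq1)\leq C(mp_n)^{-1/4}.
\]
\end{lem}

We first deduce the proposition from these two lemmas.

\begin{proof}[Proof of Proposition \ref{prop:lsv}]
Call a column of $Z^{-1}$ \textit{bad} if it has an entry of modulus greater than $n^3\kappa^{-2}$. We estimate the probability that the $j$-th column is bad. Let $B$ be $Z$ without its $j$-th row and column, and let $\row^T$ and $\col$ be that row and column without their common entry. The $j$-th column of $Z^{-1}$ consists of the number $1/s$ and the vector $-B^{-1}\col/s$, where
\[
s=Z_{jj}-\row^TB^{-1}\col.
\]

Suppose that $B$ is regular, and let $\beta=\norm{B^{-1}}_\infty$. A column of $B^{-1}$ containing an entry of modulus $\beta$ has $m$ entries of modulus at least $\kappa\beta$. Each of the $m$ rows through those entries has, in turn, $m$ entries of modulus at least $\kappa^2\beta$. Since $(\row,\col)$ is independent of $(B,Z_{jj})$, we may condition on the latter and apply Lemma \ref{lem:bilinear} to $W=B^{-1}/(\kappa^2\beta)$. This gives
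\[
\P\big(B\text{ is regular and }|s|\leq\kappa^2\beta\big)\leq C(mp_n)^{-1/4}.
\]
If $\norm Z_\infty\leq n^2$, then $\norm{B^{-1}\col}_\infty\leq n^3\beta$ and also $1=\norm{B^{-1}B}_\infty\leq n^3\beta$. So the $j$-th column is not bad when $Z$ is regular and $|s|>\kappa^2\beta$. Assumption \ref{ass:growth} gives $mp_n\geq c\log^{13}n$. Together with Lemma \ref{lem:regular}, this shows that, uniformly in $j$,
\[
\P(\text{column }j\text{ is bad})\leq C(mp_n)^{-1/4}+O(n^{-2})=O(\log^{-13/4}n)=o(m/n).
\]

By Markov's inequality and Lemma \ref{lem:regular}, with probability $1-o(1)$ there are fewer than $m$ bad columns and $Z$ is regular. On this event, let $x$ be any row of $Z^{-1}$. Being flat, it has an entry of modulus at least $\kappa\norm x_\infty$ outside the bad columns. Hence $\norm x_\infty\leq n^3\kappa^{-3}$, and
\[
\sigma_n(Y)^{-1}=\sqrt d\,\norm{Z^{-1}}\leq n^2\norm{Z^{-1}}_\infty\leq n^5\kappa^{-3}\leq e^{20\log^2n}.\qedhere
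\]
\end{proof}

\subsection{Proof of Lemma \ref{lem:regular}}

\begin{proof}
By \eqref{eq:HS}, $\E\norm Z_{HS}^2=O(n^2)$, so $\P(\norm B_\infty>n^2)=O(n^{-2})$. The transpose of $X_n$ is again a sparse elliptic random matrix, so it is enough to treat the columns of $B^{-1}$.

For $1\leq k<m$, let $\mathcal N_k$ be the set of vectors $y$ with coordinates in $n^{-4}(\mathbb Z+\ii\mathbb Z)$ such that $\norm y_\infty\leq1/\kappa$, exactly $k$ coordinates are nonzero, and at least $k/2$ coordinates have modulus at least $1$. Choosing the support and then the values, we find
\[
|\mathcal N_k|\leq n^k(3n^4/\kappa)^{2k}\leq e^{Ck\log^2n}.
\]

Suppose that $\norm B_\infty\leq n^2$ and that the $j$-th column of $B^{-1}$ is not flat. Rescale this column to a vector $x$ with $\norm x_\infty=1$, so that $(Bx)_i=0$ for $i\neq j$. The increasing sets $T_\ell=\{i:|x_i|\geq n^{-4\ell}\}$ satisfy $|T_0|\geq1$ and $|T_{\ell_*}|<m<2^{\ell_*}$. Their sizes cannot double at every step, so there is $0\leq\ell<\ell_*$ with
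\[
k:=|T_{\ell+1}|\leq2|T_\ell|.
\]
In the vector $n^{4\ell}x$, set the coordinates outside $T_{\ell+1}$ to zero. Round the real and imaginary parts of the other coordinates away from zero to multiples of $n^{-4}$. The resulting vector $y$ lies in $\mathcal N_k$, and $\norm{y-n^{4\ell}x}_\infty\leq2n^{-4}$. Therefore $|(By)_i|\leq2/n$ for $i\neq j$, and
\begin{equation}\label{eq:small}
\sum_{i\neq j}|(By)_i|^2\leq1.
\end{equation}

Now fix $j$ and $y\in\mathcal N_k$. There are at least $n/2$ row indices $i$ outside $\supp(y)\cup\{j\}$. For these indices the variables $(By)_i$ are independent. Indeed, they involve only the entries $X_{il}$ with $i\notin\supp(y)$ and $l\in\supp(y)$, and no two such entries are mirror images of each other. Lemma \ref{lem:anti}(a) applies to each $(By)_i$ with $V\geq p_nk/2$. By Markov's inequality, \eqref{eq:small} has probability at most
\[
e\prod_{i\notin\supp(y)\cup\{j\}}\E e^{-|(By)_i|^2}\leq e(1+cp_nk)^{-n/4}\leq e^{1-c\min(dk,n)}\leq e^{1-ck\log^3n}.
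\]
The last step uses $d\geq\log^3n$ and $k\leq n/\log^3n$. The probability that \eqref{eq:small} holds for some $j$, $k$, and $y\in\mathcal N_k$ is thus at most
\[
n\sum_{k\geq1}e^{1+Ck\log^2n-ck\log^3n}=O(n^{-2}).\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{lem:bilinear}}

\begin{proof}
Let $I$ index $m/2$ of the rows in the hypothesis, and let $J$ be the set of all indices outside $I$. Each row in $I$ has at least $m/2$ entries of modulus at least $1$ in the columns $J$. Form $(\row',\col')$ from $(\row,\col)$ by independently resampling the pairs indexed by $J$. Given the pairs indexed by $I$, the two bilinear forms below are independent and identically distributed. By the Cauchy--Schwarz inequality,
\[
\P(|\row^TW\col-w|\leq1)^2\leq\P\big(|\row^TW\col-w|\leq1,\ |(\row')^TW\col'-w|\leq1\big)\leq\P(|S|\leq2),
\]
where $S=\row^TW\col-(\row')^TW\col'$. The terms indexed by $I\times I$ cancel in $S$, leaving
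\[
S=w'+\sum_{i\in I}(a_i\row_i+b_i\col_i),\qquad a_i=\sum_{j\in J}W_{ij}(\col_j-\col'_j).
\]
Here $w'$, $a_i$, and $b_i$ depend only on the original and resampled pairs indexed by $J$.

Conditionally on the resampled pairs, Lemma \ref{lem:anti}(c) applies to $a_i$ with $V\geq mp_n/2$. It gives $\P(|a_i|<1)\leq C(mp_n)^{-1/2}$. By Markov's inequality, outside an event of probability $C(mp_n)^{-1/2}$, at least $m/4$ of the $a_i$ have modulus at least $1$. In that case we condition on all the pairs indexed by $J$ and apply Lemma \ref{lem:anti}(c) to $S$, with $V\geq mp_n/4$. Altogether $\P(|S|\leq2)\leq C(mp_n)^{-1/2}$, and we take square roots.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:anti}}\label{app:anti}

\begin{proof}
We may assume that $V>0$. Write $\omega(v)=\min(\norm v^2,1)$. Let $S_j=\zeta_ja_j+\zeta_j'b_j$, and let $D_j=S_j-S_j'$, where $S_j'$ has the same Bernoulli factors as $S_j$ but uses an independent copy of $(\xi_1,\xi_2)$. We first show that
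\begin{equation}\label{eq:Lambda}
\Lambda:=\sum_j\E\,\omega(D_j)\geq cV.
\end{equation}

Let $\widetilde\xi\in\C^2$ be the difference of two independent copies of $(\xi_1,\xi_2)$. Since $|\E\xi_1\overline{\xi_2}|<1$, no nontrivial linear combination of $\widetilde\xi_1$ and $\widetilde\xi_2$ vanishes almost surely. The Hermitian form
\[
(\alpha,\beta)\mapsto\E\frac{|\alpha\widetilde\xi_1+\beta\widetilde\xi_2|^2}{1+\norm{\widetilde\xi}^2}
\]
on $\C^2$ is therefore positive definite. If $a,b\in\C^k$ and $\norm a^2+\norm b^2\leq1$, then $\norm{\widetilde\xi_1a+\widetilde\xi_2b}\leq\norm{\widetilde\xi}$. Applying the form to each coordinate gives
\[
\E\,\omega(\widetilde\xi_1a+\widetilde\xi_2b)\geq\E\frac{\norm{\widetilde\xi_1a+\widetilde\xi_2b}^2}{1+\norm{\widetilde\xi}^2}\geq c(\norm a^2+\norm b^2).
\]
The left side does not decrease when $(a,b)$ is scaled up, so it is at least $c\min(\norm a^2+\norm b^2,1)$ for all $a,b$. Apply this to $D_j$ conditionally on its Bernoulli factors. The factor multiplying $a_j$ equals $1$ with probability $p_n$, so $\E\,\omega(D_j)\geq cp_n\omega(a_j)$. This proves \eqref{eq:Lambda}.

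Identify $\C^k$ with $\R^{2k}$. For fixed $\gamma\in\R^{2k}$, let $\phi_j$ be the conditional expectation of $e^{\ii\gamma\cdot S_j}$ given the Bernoulli factors. Then $\E|\phi_j|^2=\E\cos(\gamma\cdot D_j)$, and so
\[
|\E e^{\ii\gamma\cdot S_j}|\leq\E\frac{1+|\phi_j|^2}2=1-\E\sin^2\frac{\gamma\cdot D_j}2\leq\exp\Big(-\E\sin^2\frac{\gamma\cdot D_j}2\Big).
\]
Now let $\gamma$ be an independent Gaussian vector with $\E_\gamma e^{\ii\gamma\cdot v}=e^{-\norm v^2}$. For $v\neq0$, define
\[
\Theta_v=\frac{|\sin(\gamma\cdot v/2)|}{\min(\norm v,1)},\qquad\nu(\mathrm dv)=\frac{\omega(v)}\Lambda\sum_j\P(D_j\in\mathrm dv).
\]
Then $\nu$ is a probability measure on $\C^k\setminus\{0\}$. Independence and Jensen's inequality give
\begin{equation}\label{eq:jensen}
\E e^{-\norm S^2}\leq\E_\gamma\prod_j|\E e^{\ii\gamma\cdot S_j}|\leq\E_\gamma\exp\Big(-\Lambda\int\Theta_v^2\,\nu(\mathrm dv)\Big)\leq\sup_{v\neq0}\E_\gamma e^{-\Lambda\Theta_v^2}.
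\end{equation}

The Gaussian variable $\gamma\cdot v/2$ has a unimodal density with maximum $1/(\sqrt\pi\norm v)$. Comparing a sum with an integral, we see that its reduction modulo $\pi$ has density at most
\[
\frac1\pi+\frac1{\sqrt\pi\norm v}\leq\frac1{\min(\norm v,1)}.
\]
In one period, the set where $|\sin x|\leq t$ has length at most $\pi t$. Hence $\P(\Theta_v\leq t)\leq\pi t$, which says that $\pi\Theta_v$ stochastically dominates a uniform variable on $[0,1]$. Using $\pi^2<10$ and $e^{-3x/2}\leq(1+x)^{-3/2}$, we obtain
\[
\E_\gamma e^{-\Lambda\Theta_v^2}\leq\int_0^1e^{-\Lambda t^2/10}\,\mathrm dt\leq\int_0^1\Big(1+\frac{\Lambda t^2}{15}\Big)^{-3/2}\mathrm dt=\Big(1+\frac\Lambda{15}\Big)^{-1/2}.
\]
With \eqref{eq:Lambda} and \eqref{eq:jensen}, this proves (a).

For (b), apply (a) to $\sqrt t\,S$, whose parameter is at least $\min(t,1)V$:
\[
\E\frac1{1+\norm S^2}=\int_0^\infty e^{-t}\,\E e^{-t\norm S^2}\,\mathrm dt\leq\int_0^\infty\frac{e^{-t}\,\mathrm dt}{\sqrt{c\min(t,1)V}}\leq\frac C{\sqrt V}.
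\]
Part (c) follows from (b) by Markov's inequality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BR} A.~Basak and M.~Rudelson, \textit{The circular law for sparse non-Hermitian matrices}, Ann. Probab., 47 (2019), pp.~2359--2416.

\bibitem{BC} C.~Bordenave and D.~Chafa\"{\i}, \textit{Around the circular law}, Probab. Surv., 9 (2012), pp.~1--89.

\bibitem{campbell} A.~Campbell and S.~O'Rourke, \textit{Spectrum of heavy-tailed elliptic random matrices}, Electron. J. Probab., 27 (2022).

\bibitem{CO} J.~Carpenter and S.~O'Rourke, \textit{The limiting spectral distribution for sparse elliptic random matrices}, arXiv:2508.04891.

\bibitem{CTV} K.~P. Costello, T.~Tao, and V.~Vu, \textit{Random symmetric matrices are almost surely nonsingular}, Duke Math. J., 135 (2006), pp.~395--413.

\bibitem{esseen} C.~G. Esseen, \textit{On the Kolmogorov--Rogozin inequality for the concentration function}, Z. Wahrsch. Verw. Gebiete, 5 (1966), pp.~210--216.

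\bibitem{girko} V.~L. Girko, \textit{Circular law}, Theory Probab. Appl., 29 (1985), pp.~694--706.

\bibitem{girkoelliptic} V.~L. Girko, \textit{Elliptic law}, Theory Probab. Appl., 30 (1986), pp.~677--690.

\bibitem{GT} F.~G\"otze and A.~Tikhomirov, \textit{The circular law for random matrices}, Ann. Probab., 38 (2010), pp.~1444--1491.

\bibitem{HS} Y.~Han and Z.~Song, \textit{A new second-moment method for spectral measures of inhomogeneous non-Hermitian random matrices}, arXiv:2611.25547.

\bibitem{KKP} A.~M. Khorunzhy, B.~A. Khoruzhenko, and L.~A. Pastur, \textit{Asymptotic properties of large random matrices with independent entries}, J. Math. Phys., 37 (1996), pp.~5033--5060.

\bibitem{LLTTY} A.~E. Litvak, A.~Lytova, K.~Tikhomirov, N.~Tomczak-Jaegermann, and P.~Youssef, \textit{The smallest singular value of a shifted $d$-regular random square matrix}, Probab. Theory Related Fields, 173 (2019), pp.~1301--1347.

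\bibitem{naumov} A.~Naumov, \textit{Elliptic law for real random matrices}, arXiv:1201.1639.

\bibitem{NO} H.~H. Nguyen and S.~O'Rourke, \textit{The elliptic law}, Int. Math. Res. Not. IMRN, (2015), pp.~7620--7689.

\bibitem{RT} M.~Rudelson and K.~Tikhomirov, \textit{The sparse circular law under minimal assumptions}, Geom. Funct. Anal., 29 (2019), pp.~561--637.

\bibitem{RV} M.~Rudelson and R.~Vershynin, \textit{The Littlewood--Offord problem and invertibility of random matrices}, Adv. Math., 218 (2008), pp.~600--633.

\bibitem{SSS} A.~Sah, J.~Sahasrabudhe, and M.~Sawhney, \textit{The sparse circular law, revisited}, arXiv:2310.17600.

\bibitem{steele} J.~M. Steele, \textit{An Efron--Stein inequality for nonsymmetric statistics}, Ann. Statist., 14 (1986), pp.~753--758.

\bibitem{TVcirc} T.~Tao and V.~Vu, \textit{Random matrices: the circular law}, Commun. Contemp. Math., 10 (2008), pp.~261--307.

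\bibitem{TV} T.~Tao and V.~Vu, \textit{Random matrices: universality of ESDs and the circular law}, Ann. Probab., 38 (2010), pp.~2023--2065. With an appendix by M.~Krishnapur.

\bibitem{vershynin} R.~Vershynin, \textit{Invertibility of symmetric random matrices}, Random Structures Algorithms, 44 (2014), pp.~135--182.

\bibitem{wood} P.~M. Wood, \textit{Universality and the circular law for sparse random matrices}, Ann. Appl. Probab., 22 (2012), pp.~1266--1300.

\end{thebibliography}

\end{document}
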